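# The exact Mishchenko–Fomenko index theorem for Fourier integral operators over Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the analytic and topological indices agree, torsion included, for equivariant families of elliptic Fourier integral operators over an arbitrary complex unital Banach algebra. The operators may act between two different manifolds. The exact Mishchenko–Fomenko theorem is the case of pseudodifferential operators over a C\*-algebra. The Atiyah–Weinstein formula is the case of a single operator over $\mathbb C$.

## 1. Introduction

### 1.1 Previous results

An elliptic pseudodifferential operator over a unital C\*-algebra $A$ has an index in $K_0(A)$. Mishchenko and Fomenko [MF] computed it in $K_0(A)\otimes\mathbb Q$. Trout [T] used asymptotic morphisms to prove the exact equality $\mathrm{Index}_a=\mathrm{Index}_t$ in $K_0(A)$ on closed spin$^c$ manifolds. The exact theorem is due to Troitsky, who proved it on all closed manifolds, and also for a compact Lie group acting on both the manifold and the algebra [Tr].

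A pseudodifferential operator is a Fourier integral operator whose canonical transformation is the identity. For a general homogeneous canonical transformation $T^*M_0\setminus0\to T^*M_1\setminus0$, computing the index is the Atiyah–Weinstein problem [W]. It was solved by Epstein–Melrose [EM] for $M_0=M_1$ and by Leichtnam–Nest–Tsygan [LNT] in general; see also [E, BLTW]. These formulas compute an integer.

The strongest K-theoretic result in this direction that I know is due to Deeley–Goffeng–Masters–Rezaei [DGMR]; see also [CR, GE]. They identify the Szegő class of a family of contact manifolds in equivariant KK-theory, and compute in $K^0(B)$ the degree of a fibrewise contact *self-map*. They allow arbitrary contact manifolds, which I do not. Their theorem does not treat operators between two different manifolds or with Banach algebra coefficients.

### 1.2 The theorem

Fix the following data:

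- a compact Lie group $G$ and a closed $G$-manifold $B$;
- a complex unital Banach algebra $A$ with a strongly continuous $G$-action, which we may assume isometric;
- smooth $G$-fibre bundles $M_0,M_1\to B$ with closed fibres of dimension $n\ge1$;
- an equivariant homogeneous diffeomorphism $\varphi:T^*M_0\setminus0\to T^*M_1\setminus0$ over $B$ preserving $\omega=\sum d\xi_k\wedge dx_k$.

Tangent and cotangent bundles, metrics, integrals and operators are always taken along the fibres over $B$. All choices and operators are $G$-invariant. On a first reading one may take $G$ and $B$ trivial.

An *$A$-bundle* on a compact $G$-space $Z$ is the range of an invariant idempotent in $C(Z,\operatorname{End}U\otimes A)$, where $U$ is a finite-dimensional representation. Their Grothendieck group is
$$K_G(Z;A)=\varinjlim_U K_0\big(C(Z,\operatorname{End}U\otimes A)^G\big).$$
It inherits homotopy invariance, exactness and excision from Banach algebra K-theory [Bl]. For locally compact $Z$ we use compact supports. We omit $A$ when $A=\mathbb C$.

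**The glued manifold.** Choose metrics on $M_0$ and $M_1$. Use $\varphi$ to identify the two punctured cotangent bundles with a single cone $W$. Let $r$ be the norm of $T^*M_0$, extended by zero to the zero section of $T^*M_1$, and put $Y=\{r=1\}\subset W$. Form the Hausdorff manifold
$$\widehat W=\big(T^*M_0\times(0,\infty)\big)\cup\big(W\times\mathbb R\big)\cup\big(T^*M_1\times(-\infty,0)\big),$$
with last coordinate $t$. Choose a smooth unbounded function $f$ with $f=0$ on $[0,3]$ and $f'>0$ on $(3,\infty)$. Set
$$\rho=f(r)+t^2,\qquad X=\{\rho=1\},\qquad X_0=\{t=1,\ r\le1\},\qquad X_1=\overline{X\setminus X_0}.$$
Then $X_j$ is the mapping cylinder of $Y\to M_j$. Thus $\pi:X\to B$ consists of the two coball bundles glued by $\varphi$.

The bundle $\mathcal T=\ker dt$ on $\widehat W$ is symplectic. Choose a compatible complex structure $J$ on it, with metric $\omega(\cdot,J\cdot)$. The equality
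$$TX\oplus\mathbb R\nabla\rho=\mathcal T|_X\oplus\mathbb R\partial_t\tag{1}$$
gives $TX$ an equivariant spin$^c$ structure.

We denote Thom classes by $\lambda$. For a Hermitian bundle $V$ our convention is $\lambda_V=[\Lambda^{ev}\bar V,\Lambda^{odd}\bar V,\mathrm{cl}]$, where $\mathrm{cl}(v)=\bar v\wedge+(\bar v\wedge)^*$.

Choose an equivariant embedding $\iota:X\to B\times V$ over $B$, with $V$ a complex representation. Give its normal bundle $N$ the spin$^c$ structure for which $\lambda_{TX}\lambda_N=\lambda_V$. Multiplication by $\lambda_N$ followed by extension by zero defines
$$\iota_!:K_G(X;A)\to K_G(B\times V;A).$$

Let $E_j\to M_j$ be fibrewise smooth $A$-bundles, and let $\mathcal E_j$ be their modules of fibrewise smooth sections. A classical Fourier integral operator $P:\mathcal E_0\to\mathcal E_1$ associated with $\varphi$ has a principal symbol $\sigma(P):E_0\to E_1$ over $Y$ (§2.1). It is *elliptic* if $\sigma(P)$ is invertible. In that case $\sigma(P)$ glues the pull-backs of the $E_j$ to the $X_j$ into an $A$-bundle on $X$, with class $[\sigma(P)]\in K_G(X;A)$.

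**Theorem.** *Let $P$ be elliptic, of any real order.*

*(a) There are a representation $U$ and an equivariant module map $k:U\otimes C(B,A)\to\mathcal E_1$ such that $(P,k)$ is split surjective with finitely generated projective kernel. The class*
$$\operatorname{Ind}P=[\ker(P,k)]-[U\otimes C(B,A)]\in K_G(B;A)$$
*does not depend on $k$.*

*(b) For each $a\in K_G(X;A)$ there is a unique $\pi_!a\in K_G(B;A)$ with $\iota_!a=\pi_!a\times\lambda_V$, and*
$$\boxed{\operatorname{Ind}P=\pi_![\sigma(P)]\quad\text{in }K_G(B;A).}$$

### 1.3 What is new

The main theorem of [T] is the case where $G$ and $B$ are trivial, $\varphi=\mathrm{id}$, $M_0=M_1$ is spin$^c$, and $A$ is a C\*-algebra (§7). To my knowledge, each of the following two extensions is new on its own.

1. **Arbitrary Banach algebras**, even for pseudodifferential operators. This includes $\ell^1$ group algebras and $L^p$ operator algebras, for which Hilbert modules and the C\*-functional calculus are unavailable.
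2. **Canonical transformations between two manifolds, with an index in K-theory.** This is new already for C\*-algebras. For $A=\mathbb C$ it gives the families and equivariant versions of the two-manifold Atiyah–Weinstein formula.

The two-manifold setting is strictly larger than that of self-maps. The antipodal map of $S^2$ lifts to the time-$\pi$ geodesic flow. The flow therefore defines a $\varphi$ between the trivial and the non-orientable $S^2$-bundles over the circle, which are not homotopy equivalent.

The proof reduces the theorem to one scalar family parametrized by $X$. This step is in the spirit of Atiyah's proof of Bott periodicity [A] and of Kasparov's Poincaré duality. We then quantize both cotangent bundles at once by an asymptotic morphism, building on [CH, Hi, T] and the gluing ideas of [W, LNT, BLTW]. The last step uses wave packets [CF], Witten's harmonic approximation, and an operator resembling the spectral localizer of [LS].

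## 2. The analytic index

### 2.1 Operators and symbols

We need a more general parameter space. Let $Z\to B$ be a compact $G$-space over $B$, and let a subscript $Z$ denote base change. An *operator over $Z$* of order $m$ is a finite sum of a smoothing operator and terms with local form
$$u\mapsto(2\pi)^{-n}\int e^{iS(y,\eta)}a(y,\eta)\,\hat u(\eta)\,d\eta,\qquad \varphi(S'_\eta,\eta)=(y,S'_y).\tag{2}$$
Here $S$ is a homogeneous generating function. The amplitude $a$ is a classical symbol of order $m$ with values in $\operatorname{End}U\otimes A$, continuous in $z\in Z$. If $E_j$ is the range of $p_j$, we require $P=p_1Pp_0$.

We use the standard calculus [H, §§25.2–25.3]: composition, multiplicativity of principal symbols, the exact symbol sequence, and asymptotic summation. Its proofs use integration by parts, stationary phase and Borel's lemma, and apply unchanged to amplitudes in a Banach algebra. In particular, an elliptic operator has a parametrix modulo smoothing operators. We use $L^2$-boundedness only for $A=\mathbb C$.

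Hörmander's principal symbol takes values in the Maslov line bundle, which we trivialize as follows. Fix a cutoff $\zeta$, equal to 1 near 0 and supported within the injectivity radii. For $w=(x,\xi)\in T^*M_j$, $0<h\le1$ and a function $F$ on $T_xM_j$, define the wave packet
$$(T^j_wF)(\exp_xy)=h^{-n/4}\zeta(|y|)\,e^{i\xi(y)/h}F(y/\sqrt h).$$
The maps $T^j_w$ are uniformly bounded on $L^2$, and $\langle T^j_wF,T^j_wF'\rangle\to\langle F,F'\rangle$ as $h\to0$.

A *Gaussian* is a nonzero multiple of $e^{-q}$, where $q$ is a complex quadratic form with positive definite real part. The integral of a Gaussian is never zero. Put $\gamma(y)=\pi^{-n/4}e^{-|y|^2/2}$ and define
$$\tilde\sigma(P)(w)=\lim_{h\to0}h^m\langle PT^0_w\gamma,T^1_w\gamma\rangle\quad(w\in W),\qquad\sigma(P)=\tilde\sigma(P)|_Y.\tag{3}$$

To compute this limit for (2), write $w=(x_0,\xi_0)$ and $\varphi(w)=(y_0,\xi_1)$. In the coordinates of (2), the rescaled profiles of the two wave packets converge in Schwartz space to Gaussians $F_0,F_1$. Substitute $y=y_0+\sqrt h\,y'$ and $\eta=\xi_0/h+\eta'/\sqrt h$. Euler's identity and Taylor's formula give
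$$S(y,\eta)-x_0\cdot\eta-\xi_1\cdot(y-y_0)/h=\tfrac12S''_{(y_0,\xi_0)}(y',\eta')+O(\sqrt h)$$
for bounded $(y',\eta')$. By dominated convergence, the limit exists locally uniformly in $w$. It equals the leading amplitude $a_m(y_0,\xi_0)$ times a positive density factor times
$$\iint e^{\frac i2S''(y',\eta')}\hat F_0(\eta')\overline{F_1(y')}\,dy'\,d\eta'\ne0 .$$

So (3) is the principal symbol in a smooth invariant trivialization of the Maslov bundle. For $\varphi=\mathrm{id}$ and equal metrics, it is the usual symbol. Changing the metrics changes it by a homotopy.

Take a scalar operator of order 0 with symbol 1, average it over $G$, and compose it with a pseudodifferential operator having a suitable positive symbol. This gives a scalar operator $\Phi$ over $B$, fixed from now on, such that
$$\sigma(\Phi)>0,\qquad \Phi^*\Phi-1\ \text{ and }\ \Phi\Phi^*-1\ \text{ have order }-1.\tag{4}$$
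Composing $\Phi$ with pseudodifferential operators over $A$ realizes every symbol in every order.

### 2.2 Finiteness

**Lemma 1.** *Part (a) of the Theorem holds over every $Z$. The index in $K_G(Z;A)$ is additive, commutes with pull-back in $Z$, and is homotopy invariant. If $F$ is a bundle on $Z$ and one of $P,F$ has coefficients in $\mathbb C$, then $\operatorname{Ind}(P\otimes F)=\operatorname{Ind}P\cdot[F]$.*

*Proof.* Put $\mathfrak A=C(Z,A)$. Regard $U\otimes\mathfrak A$ as a space of sections over one extra point in each fibre, so that its identity map counts as smoothing. We use two facts about an invariant smoothing operator $L$.

(i) If the integral kernel of $L$ is uniformly small, then $1-L$ has an inverse of the form $1+\text{smoothing}$. Indeed, the Neumann series converges on continuous sections, and $(1-L)^{-1}=1+L+L(1-L)^{-1}L$.

(ii) We can write $L=kl+L'$, where $k,l$ are invariant smoothing maps, $kl$ factors through some $U\otimes\mathfrak A$, and the kernel of $L'$ is as small as we wish. To see this, use Stone–Weierstrass to approximate the kernel uniformly by a finite sum $\sum f_i(x)l_i(z,y)$, with $f_i$ scalar and both factors fibrewise smooth. By Peter–Weyl we may take the $f_i$ in a finite-dimensional invariant space of smooth functions. The inclusion of this space, tensored with the ambient fibre and compressed by the defining idempotent, gives $k$. Now average $l$ over $G$.

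Let $R$ be an invariant parametrix, and apply (ii) to $L=1-PR$. Then $PR+kl=1-L'$ is invertible. Hence $\tilde P=(P,k)$ has the right inverse $\tilde R=\binom Rl(1-L')^{-1}$.

The idempotent $p=1-\tilde R\tilde P$ onto $\ker\tilde P$ is smoothing. Apply (ii) again to write $p=k'l'+L''$. For small $L''$, the map $pk'l'p=p-pL''p$ is invertible on the range of $p$. So $\ker\tilde P$ is an equivariant retract of some $U'\otimes\mathfrak A$.

For two choices $k_1,k_2$ we have
$$\ker(P,k_1)\oplus(U_2\otimes\mathfrak A)\cong\ker(P,k_1,k_2)\cong\ker(P,k_2)\oplus(U_1\otimes\mathfrak A).$$
Thus the index is well defined. The operator identities that exhibit it survive direct sums, pull-backs and tensoring with $F$. Homotopy invariance follows by working over $Z\times[0,1]$. ∎

The exact sequence $0\to\ker P\to\ker\tilde P\to U\otimes\mathfrak A\to\operatorname{coker}P\to0$ shows that $\operatorname{Ind}P=[\ker P]-[\operatorname{coker}P]$ when both modules are finitely generated projective. For a C\*-algebra, $\tilde P$ and $\tilde R$ extend to the Sobolev completions. In that case $\operatorname{Ind}P$ is the usual Mishchenko–Fomenko index.

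## 3. Reduction to one scalar family

Fix the order $m$. Since $X_j$ deformation retracts onto $M_j$, every $A$-bundle on $X_Z$ is obtained by gluing a triple $(E_0,E_1,\sigma)$. The bundle determines the triple up to isomorphisms of the $E_j$ and homotopy of $\sigma$. All these data can be made fibrewise smooth, using invariant smoothing operators and Riesz idempotents. Two operators with the same symbol are linearly homotopic.

Lemma 1 therefore gives homomorphisms
$$\alpha_Z:K_G(X_Z;A)\to K_G(Z;A),\qquad\alpha_Z[\sigma(P)]=\operatorname{Ind}P.$$
They commute with pull-back in $Z$ and with the products in Lemma 1.

Let $\delta\in K_G(X\times_BX)$ be the diagonal class. It is $\lambda_{TX}$, concentrated near the zero section and transported by $v\mapsto(\exp_xv,x)$ for $v\in T_xX$. We regard the second factor as the parameter space $Z=X$.

**Proposition 2.** *For $A=\mathbb C$ we have $\alpha_X(\delta)=1$ in $K_G(X)$.*

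This is proved in §§4–6. We first deduce the Theorem from it.

*Proof of part (b).* For a locally compact $Z$ over $B$, let $Z^+=Z\sqcup B$ be its fibrewise one-point compactification. Define $\alpha_Z$ by restricting $\alpha_{Z^+}$ to the classes that vanish over $B$. An open inclusion $Z\subset Z'$ induces a map $Z'^+\to Z^+$ over $B$. Hence $\alpha$ commutes with extension by zero.

It also commutes with the Thom homomorphism of $N$. Indeed, the K-theory of $N$ injects into that of the compact sphere bundle $S(N\oplus\mathbb R)$. There the Thom homomorphism is a pull-back followed by a product with a scalar class. The same holds for the bundle $B\times V\to B$.

For $a\in K_G(X;A)$, Proposition 2 gives $a=\alpha_X(\delta\cdot\mathrm{pr}_2^*a)$. Therefore
$$\iota_!a=\alpha_{B\times V}\big((\mathrm{id}\times\iota)_!(\delta\cdot\mathrm{pr}_2^*a)\big).$$
The class in parentheses is $a\lambda_{TX}\lambda_N$, transported to $X\times V$ by $(v,\nu)\mapsto(\exp_xv,\iota(x)+\nu)$. This map is a tubular neighbourhood of the graph of $\iota$. By uniqueness of tubular neighbourhoods, we may replace it by
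$$(v,\nu)\mapsto(x,\ \iota(x)+\nu-d\iota(v)).$$
We may then scale the term $\iota(x)$ to zero. The map $v\mapsto-v$ preserves $\lambda_{TX}$, because it only changes the sign of Clifford multiplication. So the class is $a\times\lambda_V$, and
$$\iota_!a=\alpha_{B\times V}(a\times\lambda_V)=\alpha_B(a)\times\lambda_V .$$

It remains to show that multiplication by $\lambda_V$ is injective. Apply Proposition 2 to the data with base a point, $M_0=M_1=V\cup\{\infty\}$ and $\varphi=\mathrm{id}$. Restrict the parameter to the fixed point given by the zero covector at $0\in V$ and $t=1$. This gives $\alpha(\delta_0)=1$, where $\delta_0$ is the extension by zero of the Thom class of $V\otimes_{\mathbb R}\mathbb C\cong V\oplus\bar V$.

Thus $\alpha(\delta_0\times a')=a'$ for all $a'\in K_G(B;A)$. If $a'\times\lambda_V=0$, then $\delta_0\times a'=0$, and so $a'=0$. ∎

## 4. An asymptotic morphism for the two cotangent bundles

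In §§4–6 we take $A=\mathbb C$. On either $M_j$ put
$$\mathrm{Op}_h(a)u(x)=(2\pi h)^{-n}\iint e^{-i\xi(y)/h}a(x,\xi)\,\zeta(|y|)\,u(\exp_xy)\,dy\,d\xi .$$
We use the following standard $L^2$ estimates [Z, Chs. 4, 5, 14]. They are uniform on bounded subsets of the symbol class $S^0$.

**(Q1)** We have $\mathrm{Op}_h(a)\mathrm{Op}_h(b)=\mathrm{Op}_h(ab)+O(h)$, $\ \mathrm{Op}_h(a)^*=\mathrm{Op}_h(a^*)+O(h)$, and $\|\mathrm{Op}_h(a)\|\le C\sup\|a\|+O(\sqrt h)$. The product formula also holds for $a\in S^1$ when $b$ has compact support.

**(Q2)** (Sharp Gårding inequality.) If $a\ge0$ is scalar, then $\operatorname{Re}\mathrm{Op}_h(a)\ge-Ch$.

We also need two consequences of the calculus.

**(Q3)** Uniformly for $w$ in compact sets and $F$ in bounded sets of Schwartz functions,
$$\mathrm{Op}_h(a)T^j_wF=T^j_w\big(a(w)F+\sqrt h\,da_w(y,-i\partial)F\big)+O(h).$$
Indeed, in normal coordinates $\mathrm{Op}_h(a)=a(y,-ih\partial)+O(h)$. Rescaling turns this into $a(\sqrt h\,y,\xi-i\sqrt h\,\partial)$, and Taylor's formula applies.

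**(Q4)** Suppose $a$ vanishes on a fixed neighbourhood of $r=0$, so that it is a symbol on both cotangent bundles. Then
$$\Phi\,\mathrm{Op}_h(a)=\mathrm{Op}_h(a)\Phi+O(h).$$
Also, the product of $\mathrm{Op}_h(a)$ with a fixed pseudodifferential operator of order $-1$, on either side, is $O(h)$.

Indeed, $h^{-1}\mathrm{Op}_h(a)=\mathrm{Op}_1(a_h)$, where $a_h=h^{-1}a(x,h\xi)$ is bounded in $S^1$. This rescaling commutes with $\varphi$. By Egorov's theorem, $\Phi\,\mathrm{Op}_1(a_h)-\mathrm{Op}_1(a_h)\Phi$ is a bounded family of operators of order 0. The same is true of the products of $\mathrm{Op}_1(a_h)$ with an operator of order $-1$.

Let $\mathcal S_Z$ be the $*$-algebra of matrices $(a_{jk})_{j,k=0,1}$ of classical symbols of order 0, continuous in $z\in Z$, of the following kind. The entry $a_{jj}$ is defined on $T^*M_j$. The entries $a_{01},a_{10}$ are defined on $W$ and vanish near $r=0$. Let $\mathcal C_Z$ be the sup-norm completion of the ideal of compactly supported matrices.

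On the Hilbert $C(Z)$-module $\mathcal H=L^2(M_0)_Z\oplus L^2(M_1)_Z$, define
$$Q_h(a)=\begin{pmatrix}\mathrm{Op}_h(a_{00})&\mathrm{Op}_h(a_{01})\Phi^*\\ \Phi\,\mathrm{Op}_h(a_{10})&\mathrm{Op}_h(a_{11})\end{pmatrix}.$$
By (4), (Q1) and (Q4), $Q_h$ is a $*$-homomorphism up to $O(h)$. It sends compactly supported matrices to compact operators. It thus defines an equivariant asymptotic morphism from $\mathcal C_Z$ to $\mathcal K(\mathcal H)$, and hence a homomorphism
$$Q_*:K_0^G(\mathcal C_Z)\to K_G(Z).$$
Concretely, let $e,e'$ be idempotents over $\mathcal S_Z$ with compactly supported difference. Then $Q_*([e]-[e'])$ is the difference class of idempotents that are close to $Q_h(e)$ and $Q_h(e')$ and differ by a compact operator.

Choose a smooth nondecreasing function $\theta(r)$ with $\theta=0$ for $r\le\frac12$, $\theta(1)=\pi/4$, and $\theta=\pi/2$ for $r\ge2$.

Consider a triple in which $p_0,p_1$ are orthogonal projections and $\sigma$ is unitary. Every complex bundle on $X_Z$ arises from such a triple. Extend $\sigma$ to $W$ with homogeneity 0. For an angle $\vartheta$ put
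$$e_\sigma(\vartheta)=\begin{pmatrix}c^2p_0&cs\,\sigma^*\\ cs\,\sigma&s^2p_1\end{pmatrix},\qquad e(\vartheta)=\begin{pmatrix}c^2&cs\\ cs&s^2\end{pmatrix},\qquad c=\cos\vartheta,\ s=\sin\vartheta .$$
Define the graph class
$$\operatorname{gr}\sigma=[e_\sigma(\theta(r))]-[0\oplus p_1]\in K_0^G(\mathcal C_Z).$$

**Lemma 3.** $\alpha_Z[\sigma]=Q_*(\operatorname{gr}\sigma)$.

*Proof.* The operator $p_0(1+\Delta)^{-m/2}p_0$ on $E_0$ is elliptic and strictly positive, hence invertible. Composing with it reduces us to $m=0$.

Take $c,s$ at the angle $\theta(r)$. The operator $P_h=p_1\Phi\,\mathrm{Op}_h(s\sigma)p_0$ has symbol $\sigma(\Phi)\sigma$, which is homotopic to $\sigma$ by (4). Its adjoint is an inverse modulo compact operators. The standard formula for the index map gives $\alpha_Z[\sigma]=[I(P_h,P_h^*)]-[0\oplus p_1]$, where
$$I(P,R)=\begin{pmatrix}L_0^2&L_0(1+L_0)R\\ L_1P&p_1-L_1^2\end{pmatrix},\qquad L_0=p_0-RP,\quad L_1=p_1-PR .$$

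Asymptotic multiplicativity gives $I(P_h,P_h^*)=Q_h(I(s\sigma,s\sigma^*))+O(h)$. The idempotent $I(s\sigma,s\sigma^*)$ has range $\{(c^2v,s\sigma v)\}$, while $e_\sigma(\theta)$ has range $\{(cv,s\sigma v)\}$. Deform the first to the orthogonal projection onto its range, and then deform $c^2$ linearly to $c$. Both homotopies are constant for $r\le\frac12$ and for $r\ge2$. ∎

## 5. Localizing the diagonal class

Let $\Omega=\{\frac12<\rho<\frac32\}\cong X\times(\frac12,\frac32)$. On $\Omega$ put $\Theta=\theta(r)$ where $t>0$, and $\Theta=\pi/2$ where $t\le0$. Points of $\Omega$ with $t=0$ have $r>3$. Hence $\Theta$ is smooth and locally independent of $t$. The projection $e_\sigma(\Theta)$, restricted to $X_Z$, represents $[\sigma]$.

Let $\mathcal D\subset C_0(\Omega_Z,M_2(\mathbb C))$ consist of the matrices whose $j$-th row and column vanish over the zero section of $T^*M_{1-j}$, for $j=0,1$. This is an invariant full hereditary subalgebra. By Morita invariance, $K_1^G(\mathcal D)\cong K^1_G(\Omega_Z)$. Extension by zero embeds $\mathcal D$ in $\mathcal C_Z\otimes C_0(\mathbb R)$. We obtain a homomorphism
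$$\Sigma:K^1_G(\Omega_Z)\to K_1^G(\mathcal C_Z\otimes C_0(\mathbb R)).$$
Let $\beta$ denote the generator of $K^1$ of an open interval that has winding number 1.

**Lemma 4.** $\Sigma([\sigma]\times\beta)=\operatorname{gr}\sigma\times\beta$.

*Proof.* Let $u:\mathbb R\to U(1)$ have winding number 1, with $u-1$ supported in $(\frac12,\frac32)$. The left side is represented by $u_1=1+(u(\rho)-1)e_\sigma(\Theta)$.

Regard $\rho$ also as a proper function on $T^*M_1\times\mathbb R$, and put $u_2=1+(u(\rho)-1)(0\oplus p_1)$. Replacing $\rho$ by $\rho+\tau$, for $0\le\tau\le2$, contracts $u_2$ to 1.

We have $u_1=u_2$ where $t\le0$ or $r\ge2$. Elsewhere $\rho=t^2$ and $\Theta=\theta(r)$. Hence
$$u_1u_2^{-1}=\big(1+(u_+-1)e_\sigma(\theta)\big)\big(1+(u_+-1)(0\oplus p_1)\big)^{-1},\qquad u_+(t)=u(\max(t,0)^2).$$
This represents the right side. ∎

Now take $Z=X$. For $x\in X$, let $\mathrm{Exp}_x$ be the exponential map, defined near $0\in\mathcal T_x$, of the leaf $\{t=t(x)\}$. Choose $\varepsilon>0$ so small that for all $x$:

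- the map $(v,\tau)\mapsto(\mathrm{Exp}_xv,\,t(x)+\tau)$ embeds $\{|v|<\varepsilon,\ |\tau|<\varepsilon\}$ in $\Omega$;
- the disc $\mathrm{Exp}_x\{|v|<\varepsilon\}$ misses $\{r\le\frac14\}$ or lies in $\{r<\frac12\}$.

For a function $F$ vanishing at infinity on the open $\varepsilon$-disc bundle of $\mathcal T|_X$, define
$$\kappa(F)(x,w)=F(\mathrm{Exp}_x^{-1}w)\,e(\Theta(x)).$$
This is an equivariant $*$-homomorphism into $\mathcal C_X$.

**Lemma 5.** $\alpha_X(\delta)=Q_*\kappa_*\lambda_{\mathcal T}$.

*Proof.* By (1), $\lambda_{TX}\times\beta=\lambda_{\mathcal T}\times\beta$ on $T\widehat W|_X$. The class $\delta\times\beta$ is obtained from this one by a family of local diffeomorphisms $T_x\widehat W\to\Omega$ that send $0$ to $x$ and have derivative the identity there. Any two such families are isotopic near 0, so we may use the family chosen above.

The range of $e(\Theta)$ is a trivial line bundle. Therefore $\Sigma(\delta\times\beta)$ is the image of $\lambda_{\mathcal T}\times\beta$ under the homomorphism
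$$F\otimes F'\mapsto F(\mathrm{Exp}_x^{-1}w)\,F'(t-t(x))\,e\big(\Theta(w,t(x))\big).$$
Scale $t(x)$ to zero in the argument of $F'$. Then move the angle $\Theta(w,t(x))$ linearly to $\Theta(x)$. The second homotopy stays in $\mathcal C_X\otimes C_0(\mathbb R)$, because it is constant on every disc that meets $\{r\le\frac14\}$. Hence $\Sigma(\delta\times\beta)=\kappa_*\lambda_{\mathcal T}\times\beta$.

Write $\delta=[\sigma]-[\sigma']$. Lemma 4 and Bott periodicity give $\operatorname{gr}\sigma-\operatorname{gr}\sigma'=\kappa_*\lambda_{\mathcal T}$. Now apply Lemma 3. ∎

## 6. The ground state

Let $\Lambda=\Lambda^*\bar{\mathcal T}|_X$, with grading operator $\Gamma$. Choose a smooth function $\vartheta(|v|)$ that equals $|v|$ near 0, lies in $(0,\pi)$ for $0<|v|<\varepsilon/2$, and equals $\pi$ for $|v|\ge\varepsilon/2$. Put
$$d(v)=\sin\vartheta\cdot\mathrm{cl}(v)/|v|,\qquad b(v)=\cos\vartheta .$$
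Then $\lambda_{\mathcal T}=[\frac12(1+d+b\Gamma)]-[\frac12(1-\Gamma)]$.

Write $q=Q_h\circ\kappa$, and let $\operatorname{Re}$ denote the self-adjoint part. On $\mathcal H_x\otimes\Lambda_x$ define
$$D=\operatorname{Re}q(d),\qquad\mu=\operatorname{Re}q(b+1)-1 .$$
The operator $D$ is odd and $\mu$ is even. Both $D$ and $\mu+1$ are compact, and
$$D^2+\mu^2=1+O(h),\qquad[D,\mu]=O(h).\tag{5}$$
All estimates in this section are uniform in $x\in X$.

**Lemma 6.** *For small $h$ there is a continuous invariant family of unit vectors $\psi\in\mathcal H_x\otimes\Lambda^0_x$, $x\in X$, with the following properties.*

*(a) $D\psi=O(h)$ and $\mu\psi=\psi+O(h)$.*

*(b) Let $h\to0$ along a sequence, with arbitrary parameters $x_h$. If $u=u_h$ is bounded and $Du=o(\sqrt h)$, then $(\mu+1)u=2\langle u,\psi\rangle\psi+o(1)$.*

*Proof.* We construct $\psi$ on two overlapping pieces of $X$ and glue. By (4) there is $\eta\in(0,1)$ such that $\operatorname{Re}\tilde\sigma(\Phi)>0$ for $1\le r\le1+\eta$. The two pieces are $X'_0=\{t=1,\ r\le1+\eta\}$ and $X'_1=X_1$.

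*Step 1: passing to one manifold.* For $x\in X'_j$, the disc around $x$ lies in $T^*M_j$. Call its centre $w$. Put $q_j(F)=\mathrm{Op}_h(F\circ\mathrm{Exp}_x^{-1})$, acting on $M_j$. With $c,s$ taken at the angle $\Theta(x)$, define $I_j:L^2(M_j)\to\mathcal H_x$ by
$$I_0=\binom{c}{s\Phi},\qquad I_1=\binom{c\Phi^*}{s}.$$
The coefficient of $\Phi$ or $\Phi^*$ is nonzero only when the disc misses $\{r\le\frac14\}$. So (Q4) gives
$$q(F)=I_jq_j(F)I_j^*+O(h),\qquad I_j^*I_jq_j(F)=q_j(F)+O(h).\tag{6}$$

*Step 2: local ground states.* Normal coordinates at the base point of $w$ identify $\mathcal T_x$ with the phase space of variables $(y,\xi)$. Let $C=\mathrm{cl}(y,-i\partial)$ be the quantization of the linear symbol $\mathrm{cl}$.

A $J$-unitary basis gives linear symplectic coordinates in which
$$\mathrm{cl}=\sum(\xi_k-iy_k)\,\bar e_k\wedge\ +\ \text{adjoint}.$$
After the corresponding metaplectic transformation,
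$$C^2=\sum(-\partial_k^2+y_k^2-1)+2\deg .$$
Thus $C$ is essentially self-adjoint on Schwartz space, and its kernel is spanned by a Gaussian $\gamma^j_x$ of degree 0.

Normalize it by $\|\gamma^j_x\|=1$ and $\langle\gamma^j_x,\gamma\rangle>0$. This is possible because Gaussians are never orthogonal. It makes $\gamma_x^j$ continuous and equivariant in $x$. We may choose $J$ so that $J\partial_{\xi_k}=\partial_{y_k}$ on $X'_0$, and then $\gamma_x^0=\gamma$.

Put $\psi^j=I_jT^j_w\gamma^j_x$. Fix a radial cutoff $\chi$, equal to 1 near 0 and supported in $\{|v|<\varepsilon/2\}$. By (Q3), $q_j(\chi)$ fixes $T^j_w\gamma^j_x$ up to $O(h)$. Hence (6) gives $I_j^*\psi^j=T^j_w\gamma^j_x+O(h)$ and $\|\psi^j\|\to1$.

At the origin, $d$ vanishes and has derivative $\mathrm{cl}$, while $b$ equals 1 and has derivative 0. So (Q3) and (6) prove (a) for $\psi^j$.

*Step 3: property (b) for $\psi^j$.* It suffices to prove the conclusion along a subsequence of any given sequence. We may therefore assume $x_h\to x$ in $X'_j$.

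The function $b+1-2\chi$ vanishes wherever $d$ is not invertible. It is thus a uniform limit of products $Fd$, with $F$ smooth and compactly supported. Since $q(d)u\to0$, we get $q(b+1-2\chi)u\to0$. Put $u'=I_j^*u$ and $u''=q_j(\chi)u'$. Then (6) and (Q1) give
$$(\mu+1)u=2I_ju''+o(1),\qquad q_j(d)u'=o(\sqrt h),\qquad q_j(d)u''=o(\sqrt h).\tag{7}$$

Let $\ell$ range over a bounded set of scalar symbols in $S^1$ that vanish at the centre $w=w_h$. Then $|\ell\chi|^2\le\mathrm{const}\cdot d^2$, and $d^2$ is scalar. By (Q1) and (Q2),
$$\|\mathrm{Op}_h(\ell)u''\|^2\le\mathrm{const}\cdot\|q_j(d)u'\|^2+O(h)=O(h).$$
Use normal coordinates in which $w_h=(0,\xi_h)$. Taking $\ell=1-\zeta$, $\ell=\zeta y_k$ and $\ell=\zeta\cdot(\xi-\xi_h)_k$, we obtain
$$\|(1-\zeta)u''\|+\|y\,\zeta u''\|+\|(-ih\partial-\xi_h)\zeta u''\|=O(\sqrt h).$$

Put $F_h(y)=h^{n/4}e^{-i\xi_h\cdot y/\sqrt h}(\zeta u'')(\sqrt h\,y)$. The functions $F_h$, $yF_h$ and $\partial F_h$ are bounded in $L^2(\mathbb R^n)$. By Rellich's theorem, a subsequence of $F_h$ converges in $L^2$ to some $F$. Along it, $u''=T^j_wF+o(1)$.

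For any Schwartz function $F'$, (7) and (Q3) give
$$0=\lim h^{-1/2}\langle q_j(d)u'',T^j_wF'\rangle=\langle F,CF'\rangle .$$
So $F=\nu\gamma^j_x$ for a scalar $\nu$, and (7) gives $(\mu+1)u=2\nu\psi^j+o(1)$. Pairing with $\psi^j$ and using (a) shows that $\nu=\langle u,\psi^j\rangle+o(1)$. This proves (b) for $\psi^j$.

*Step 4: gluing.* On $X'_0\cap X'_1$, apply (b) for $\psi^1$ to $u=\psi^0$. We get $\psi^0=\nu\psi^1+o(1)$, where $\nu=\langle\psi^0,\psi^1\rangle$ and $|\nu|\to1$. This holds uniformly in $x$, because (b) allows arbitrary sequences $x_h$.

Pair the second components with $T^1_w\gamma$ and divide by $s\ge\sin(\pi/4)$. By (3),
$$\tilde\sigma(\Phi)(w)=\nu\,\langle\gamma^1_x,\gamma\rangle+o(1).$$
Hence $\operatorname{Re}\nu>0$ for small $h$. Every convex combination of $\psi^0$ and $\psi^1$ then has norm at least $\frac12$.

Combine $\psi^0$ and $\psi^1$ by an invariant partition of unity on $X$, and normalize to obtain $\psi$. For each $x$ the coefficients are bounded scalars, so (a) is preserved. Up to $o(1)$, $\psi$ is a unimodular multiple of $\psi^j$ on $X_j'$, so (b) is preserved. ∎

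*Proof of Proposition 2.* Consider invariant, invertible, self-adjoint families $H$ that are compact perturbations of a negative multiple of $\Gamma$. For such $H$ put
$$\operatorname{sig}H=[1_{(0,\infty)}(H)]-[\tfrac12(1-\Gamma)]\in K_G(X).$$
This class is homotopy invariant. By Lemma 5, $\alpha_X(\delta)=\operatorname{sig}(D+\Gamma\mu)$ for small $h$.

For $h^{3/4}\le\tau\le1$ and small $h$, (5) gives
$$(D+\tau\Gamma\mu)^2=D^2+\tau^2\mu^2+\tau\Gamma[\mu,D]\ge\tau^2-O(\tau h)\ge\tau^2/2 .$$
Hence $\alpha_X(\delta)=\operatorname{sig}H$, where $H=h^{-3/4}D+\Gamma\mu$ satisfies $H^2\ge\frac12$.

Let $\Pi$ be the projection onto $\psi$. Lemma 6(a) gives $H\psi=\psi+o(1)$. So in operator norm,
$$H=(1-\Pi)H(1-\Pi)+\Pi+o(1).$$
It follows that $H-2\Pi$ is invertible and that
$$\operatorname{sig}H=\operatorname{sig}(H-2\Pi)+[\Pi].$$
Here $[\Pi]=1$, because $\psi$ is an invariant nowhere vanishing section.

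It remains to show that $\operatorname{sig}(H-2\Pi)=0$. For $0\le\tau\le1$ put
$$\mu_\tau=\tau(\mu+1-2\Pi)-1,\qquad H_\tau=h^{-3/4}D+\Gamma\mu_\tau .$$
Then $H_1=H-2\Pi$. We claim that for small $h$, $H_\tau$ is invertible for all $\tau$ and $x$.

Suppose not. Each $H_\tau$ is a compact perturbation of $-\Gamma$, so along some sequence $h\to0$ there are unit vectors $u$ with $H_\tau u=0$. Then $Du=O(h^{3/4})=o(\sqrt h)$. By Lemma 6(b), $\mu_\tau u=-u+o(1)$. Since $\Gamma D$ is skew-adjoint,
$$0=\operatorname{Re}\langle H_\tau u,\Gamma u\rangle=\langle\mu_\tau u,u\rangle=-1+o(1).$$
This contradiction proves the claim.

Finally, $(\tau D-\Gamma)^2=\tau^2D^2+1$ for all real $\tau$. So $H_0$ is homotopic to $-\Gamma$ through invertibles, and $\operatorname{sig}(-\Gamma)=0$. Thus $\alpha_X(\delta)=1$. ∎

This completes the proof of the Theorem.

## 7. Consequences

**Corollary 7 (Mishchenko–Fomenko over Banach algebras).** *Let $P$ be an elliptic pseudodifferential operator over any complex unital Banach algebra $A$, on any closed manifold. Then $\mathrm{Index}_aP=\mathrm{Index}_tP$ in $K_0(A)$. The same holds equivariantly and in families.*

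*Proof.* Take $\varphi=\mathrm{id}$. The class $[\sigma(P)]-[\sigma(\mathrm{id}_{E_1})]$ is the extension by zero of the usual symbol class on the interior of $X_0$, which is a copy of $T^*M$. There (1) is the usual K-orientation of $T^*M$. So $\pi_!$ of this difference is the topological index of [AS, T]. The Theorem identifies it with $\operatorname{Ind}P-\operatorname{Ind}(\mathrm{id}_{E_1})=\operatorname{Ind}P$. ∎

**Corollary 8 (exact gluing formula).** *In the setting of the Theorem, $\operatorname{Ind}P$ equals, in $K_G(B;A)$, the index of the fibrewise spin$^c$ Dirac operator of $X$ twisted by the glued $A$-bundle $E_0\cup_{\sigma(P)}E_1$.*

*Proof.* By multiplicativity of Thom classes, the topological index of this Dirac operator is $\pi_![\sigma(P)]$. Apply Corollary 7 to it and the Theorem to $P$. ∎

For $A=\mathbb C$, the standard Riemann–Roch and localization formulas for $\pi_!$ [AS] give explicit versions. For families,
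$$\operatorname{ch}\operatorname{Ind}P=\int_{X/B}\operatorname{ch}[\sigma(P)]\operatorname{Td}(\mathcal T).$$
For $B$ a point and $g\in G$, split $\mathcal T|_{X^g}=\mathcal T^g\oplus N_g$ into its fixed and moving parts. Then
$$\operatorname{tr}(g|\ker P)-\operatorname{tr}(g|\operatorname{coker}P)=\int_{X^g}\frac{\operatorname{ch}_g[\sigma(P)]\,\operatorname{Td}(\mathcal T^g)}{\sum_k(-1)^k\operatorname{ch}_g(\Lambda^kN_g^*)} .$$
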